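\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Oa{{\mathcal O}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\RHom{{\rm R}{\mathcal H}om}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Spherical functors with and without discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every face of the polytope of a toric Calabi--Yau stack is expected to
give a spherical functor, whose twist is the monodromy around the
discriminant of that face. We construct a spherical functor for every
face that does not have lattice width one, including faces whose
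discriminant is trivial. As a result, the $K$--theory action of the
autoequivalence group can exceed, with infinite index, the action
generated by wall crossings and line bundles. We also find two
obstructions to the existence of spherical objects. They complete the
classification for simplices, for smooth polytopes, and for polytopes of
dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the relation between discriminants and
autoequivalences proposed by Aspinwall, Plesser and Wang \cite{APW} and
refined by Horja and Katzarkov \cite{HK}. It goes back to Kontsevich's
prediction that the autoequivalences of a Calabi--Yau variety and the
monodromy of its mirror have matching actions on cohomology.

Let $A$ be a finite set of vectors at height one in a lattice $N$, let
$Q={\rm conv}(A)$, and let $X$ be the toric Calabi--Yau stack of a regular
triangulation of $A$. To each face $\Gamma$ of $Q$, Horja and Katzarkov
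attach a category $D_\Gamma$, and they conjecture that there is a
spherical functor $D_\Gamma\to D^b(X)$. If the discriminant
$\Delta_{A\cap\Gamma}$ is not a monomial, the functor is found at a wall
of the secondary fan. This follows from the semiorthogonal decompositions
of Kite and Segal \cite{KS}, the multiplicity formulas of \cite{HK} and
of Huang and Zhou \cite{HZ}, and the factorization theorem of
Halpern-Leistner and Shipman \cite{HLS}. For recent work on the
monodromy action itself, see \cite{SvB} and \cite{BHH}.

These results produce functors from discriminants. We study the converse
question. Many faces have $\Delta_{A\cap\Gamma}=1$, and no wall sees them.
Do they carry spherical functors?

Write $B_\Gamma$ for the toric stack that defines $D_\Gamma$, with its
generic stabilizer removed, so that $D^b(B_\Gamma)$ is a direct factor of
$D_\Gamma$. Lattice width is measured in $N\cap\RR\Gamma$.

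\medskip
\noindent{\bf Theorem \ref{thm:functor}.} {\it Every face $\Gamma$ that
does not have lattice width one gives a spherical functor
$D^b(B_\Gamma)\to D^b(X)$. Along the open stratum of $\Gamma$, it is a
family of spherical objects.}
\medskip

The twist of such a functor need not be accounted for by any
discriminant.

\medskip
\noindent{\bf Theorem \ref{thm:exotic}.} {\it In every dimension $d\ge6$
there is a toric Calabi--Yau stack $X$, with $A=Q\cap N$ generating $N$,
with the following property. Wall crossings, the twists that factor wall
monodromies, line bundles and shifts generate a subgroup of infinite
index in the image of ${\rm Aut}\,D^b(X)$ in $GL(K_0(X))$.}
\medskip

The basic example is the terminal singularity $\frac1{11}(1,3,4,5,9)$.
Its mirror family has finite monodromy, while its spherical twists
generate a Zariski dense subgroup of $Sp_{10}$. So the equality of the
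two actions fails for toric Calabi--Yau stacks.

Some faces carry no spherical object at all. This is a local question,
so we may take $\Gamma=Q$. Let $D_o(X)$ be the category of complexes
supported over the torus fixed point of the affinization of $X$.

\medskip
\noindent{\bf Theorem \ref{thm:class}.} {\it
$1)$ If $Q$ is a simplex, then $D_o(X)$ has a spherical object if and only
if $Q$ does not have width one.

$2)$ If $Q$ is smooth and $A=Q\cap N$, then $D_o(X)$ has a spherical object
if and only if $\Delta_A\ne1$. More precisely, the least value of
$\dim\Ext^*(E,E)$ on equivariantly exceptional objects is $2^c$, where $c$
is the codimension of the discriminant locus.

$3)$ If $\dim Q\le3$, then $D_o(X)$ has a spherical object unless $A$ is an
integral join or $Q$ is a Cayley sum of three parallel segments. In these
two cases it has none.}
\medskip

This falls short of a complete classification. Some polytopes of width
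one and dimension at least four remain undecided; see Section
\ref{sec:final}.

The combinatorics of our construction is a variant of Esterov's iterated
circuits \cite{Es} and of the non-splitting flags of Curran and Cattani
\cite{CC}; see also \cite{CD}. The functors are of Horja's $EZ$ type
\cite{EZ}, and spherical objects at quotient singularities already appear
in Seidel and Thomas \cite{ST}. On the symplectic side, the consequences
of dual defect were studied by Biran and Jerby \cite{BJ}.

\section{Review of toric stacks and dual defect}

\subsection{Toric Calabi--Yau stacks}
We work over $\CC$. Let $N$ be a lattice of rank $d$, with dual $M$ and
torus $T=N\otimes\CC^\times$. Let $h\in M$, and let
$A\subset N\cap\{h=1\}$ be a finite set that spans $N_\RR$. We do
\emph{not} assume that $A$ generates $N$, since this property is not
inherited by the pair $(A\cap\Gamma,\,N\cap\RR\Gamma)$ of a face. Let $Y$
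be the affine toric variety of the cone over $Q$, and $o\in Y$ its fixed
point.

A height function $\psi:A\to\RR$ defines a regular subdivision. Its cells
are the sets $\{a: m(a)=\psi(a)\}$, for $m\in M_\RR$ with $m\le\psi$ on
$A$. A regular triangulation defines a smooth toric Deligne--Mumford
stack $X$, proper over $Y$ \cite{BCS}, which we call a \emph{phase}. Its
canonical bundle has a generator of weight $h$. We write $D_a$ for the
divisor of a vertex $a$, and $V(\tau)=\bigcap_{a\in\tau}D_a$.

Any two phases are joined by wall crossings. These induce derived
equivalences that are $T$--equivariant and linear over $Y$
\cite{Kaw,BFK,HL}. The questions below therefore do not depend on the
phase.

Let $D_o(X)\subset D^b(X)$ consist of the complexes supported over $o$. An
object $E\in D_o(X)$ is \emph{spherical} if
$\Ext^*(E,E)=\CC\oplus\CC[-d]$. A $T$--equivariant object of $D_o(X)$ is
\emph{$T$--exceptional} if $\Ext^*(E,E)^T=\CC$. For equivariant $E$, let
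$\chi_T(E,E)\in\ZZ[M]$ be the alternating sum of the characters of the
spaces $\Ext^i(E,E)$.

\begin{lemma}\label{lem:lin}
If $d\ge2$, every spherical object admits a $T$--linearization. Its
self-extensions have weights $0$ and $-h$, so it is $T$--exceptional.
\end{lemma}

\begin{proof}
We follow the usual argument for exceptional objects \cite{Pol}. The
complexes ${\rm R}\Hom(E,t^*E)$ are the fibers of a perfect complex on
$T$. Since $d\ge2$, this complex is $\Oa\oplus\Oa[-d]$ near $t=1$. So
${\rm id}_E$ extends to isomorphisms $E\to t^*E$ for $t$ near $1$. The set
of $t$ with $t^*E\cong E$ is a subgroup, and hence it is all of $T$.

The pairs $(t,\,E\cong t^*E)$ form an algebraic central extension of $T$ by
$\CC^\times$. Such an extension is a torus, so it splits. A splitting is a
descent datum, which is effective because $\Ext^{<0}(E,E)=0$
\cite[3.2.4]{BBD}. Equivariant Serre duality gives the weight of $\Ext^d$.
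\end{proof}

\subsection{Cayley functions and discriminants}
A \emph{Cayley function} is a linear function $w\in M_\RR$ with
$w(A)=\{0,1\}$. It is \emph{integral} if $w\in M$. The polytope $Q$ has
lattice width one exactly when an integral Cayley function exists.

We call $A$ a \emph{join} if $A=A_1\sqcup A_2$ with $A_1,A_2$ nonempty and
$N_\RR=\RR A_1\oplus\RR A_2$. The join is \emph{integral} if the Cayley
function that equals $1$ on $A_1$ and $0$ on $A_2$ is integral.

Let $\nabla_A\subset\CC^A$ be the closure of the set of Laurent
polynomials that have a singular zero in the torus. If $\nabla_A$ is a
hypersurface, $\Delta_A$ is its equation. Otherwise $\Delta_A=1$, and $A$
is \emph{defective} \cite{GKZ}. The next three facts are used only in
Theorem \ref{thm:class}.

\begin{proposition}\label{prop:known}
Let $d\ge2$.

{\rm (a)} \cite{KS,HK,HZ,HLS} If $\Delta_A\neq1$, then $D_o(X)$ has a
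spherical object.

{\rm (b)} \cite{DR} Let $Q$ be smooth and let $A=Q\cap N$ be defective.
Then $Q$ is a Cayley sum of $r+1$ smooth polytopes of dimension $d-r-1$
with the same normal fan, and ${\rm codim}\,\nabla_A=2(r+1)-d\ge2$.

{\rm (c)} \cite{FI} If $A$ is defective then, in the lattice $\ZZ A$, it is
a Cayley sum of $r+1$ subsets of $\ZZ^{d-r-1}$. The direction spaces of
these subsets become independent modulo a subspace of dimension $c_0<r$.
\end{proposition}

In (a), the object is the image of an exceptional object of a wall
category. The references assume $N=\ZZ A$. In general $X=[X_0/H]$, where
$X_0$ is the phase for the lattice $\ZZ A$ and $H$ is finite. By Lemma
\ref{lem:lin} a spherical object descends from $X_0$ to $X$. It stays
spherical because $0$ and $-h$ lie in $M$.

\section{Towers of circuits and spherical functors}

\begin{definition}\label{def:tower}
A \emph{tower} is a sequence $I_1,\dots,I_s$ of subsets of $A$, with spans
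$L_j=\RR(I_1\cup\dots\cup I_j)$, $L_0=0$ and $L_s=N_\RR$, in which every
step has one of two types.

A \emph{point}: $I_j=\{a\}$ with $a\notin L_{j-1}$, and some linear
function is $0$ on $L_{j-1}$ and $1$ on $A\setminus L_{j-1}$.

A \emph{circuit}: $|I_j|\ge2$, and up to scale there is exactly one
relation
$$v_j:=\sum_{a\in I_j}\lambda_a\,a\in L_{j-1}.$$
In this relation every $\lambda_a$ is nonzero and $\sum\lambda_a>0$.
\end{definition}

The first step is always a point, with linear function $h$.

\begin{lemma}
Every $A$ has a tower.
\end{lemma}

\begin{proof}
Suppose that $L_{j-1}\ne N_\RR$. Consider the linear relations modulo
$L_{j-1}$ among the elements of $A\setminus L_{j-1}$. They are spanned by
the relations of minimal support, each of which has at least two terms.
If one of these has nonzero coefficient sum, its support is a circuit
step. Otherwise every relation has coefficient sum zero. Then the
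constant function $1$ on $A\setminus L_{j-1}$ extends linearly to
$N_\RR/L_{j-1}$, and any element of $A\setminus L_{j-1}$ is a point step.
In both cases the span grows.
\end{proof}

Fix a tower with $k$ points. Let $u_1=h,u_2,\dots,u_k$ be their linear
functions, and put $u_{k+1}=0$ and $w_i=u_i-u_{i+1}$. The $i$-th
\emph{block} consists of the $i$-th point and the circuits that follow it
before the next point. Let $d_i$ be the dimension that it adds to the
span. The $w_i$ are the indicator functions of a partition of $A$ into
$k$ nonempty parts, and the $i$-th block lies in the $i$-th part.

For a circuit, put $P_j=\{a:\lambda_a>0\}$ and
$\tau_j=\{a:\lambda_a<0\}$. Note that $P_j\neq\emptyset$. For a point,
put $\tau_j=I_j$. Let $\tau=\bigcup\tau_j$.

\begin{lemma}\label{lem:tri}
There is a regular triangulation in which the simplices that contain
$\tau$ are exactly the sets $\tau\cup\bigcup P_j'$, where
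$P'_j\subsetneq P_j$ for each circuit.
\end{lemma}

\begin{proof}
Give $\tau$ height $0$, and give $P_j$ a height $c_j$ chosen inductively.
Let $\Pi_j$ be the set of $m\in L_j^*$ with $m=0$ on $\tau_l$ and
$m\le c_l$ on $P_l$, for all $l\le j$.

At a point, $\Pi_j\to\Pi_{j-1}$ is bijective. At a circuit, its fiber over
$m$ is the set of vectors $(m_b)_{b\in P_j}$ with
$$m_b\le c_j,\qquad \sum_{b\in P_j}\lambda_bm_b=m(v_j).$$
Take $c_j$ so large that $c_j\sum_{P_j}\lambda_b>m(v_j)$ on the compact
set $\Pi_{j-1}$. Then each fiber is a simplex, and the possible sets of
tight inequalities are exactly the proper subsets of $P_j$.

Give every other $a\in A$ a height greater than $\max_{\Pi_s}m(a)$. The
cells that contain $\tau$ are now the stated ones, and they are linearly
independent. A small generic perturbation triangulates the remaining
cells and leaves these unchanged.
\end{proof}

The link of $\tau$ is the join of the boundaries $\partial P_j$. It is a
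sphere, so $\tau$ is interior and $Z=V(\tau)$ lies over $o$.

\begin{theorem}\label{thm:ext}
The space $\Ext^*_X(\Oa_Z,\Oa_Z)$ has a basis indexed by the subsets
$S\subset\{1,\dots,k\}$ such that $w_S:=\sum_{i\in S}w_i$ lies in $M$. The
basis vector of $S$ has weight $-w_S$ and degree $\sum_{i\in S}d_i$.

In particular $\Oa_Z$ is $T$--exceptional. If $Q$ does not have lattice
width one, it is spherical.
\end{theorem}

\begin{proof}
We may replace $X$ by the open substack given by the star of $\tau$. The
Koszul resolution gives
$$\Ext^*(\Oa_Z,\Oa_Z)=\bigoplus_{J\subset\tau}
H^{*-|J|}\Big(Z,\ \Oa_Z\big(\textstyle\sum_{a\in J}D_a\big)\Big).$$
We use the standard description of the cohomology of toric line bundles,
which comes from the \v Cech complex in Cox coordinates. A weight $m\in M$
can occur in the summand of $J$ only if $m=-1$ on $J$ and $m=0$ on
$\tau\setminus J$. Its contribution to $H^p$ is then $\widetilde H^{p-1}$
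of the subcomplex of the link induced on the vertices where $m<0$.

This subcomplex is a join of induced subcomplexes of the $\partial P_j$.
So the weights that contribute are those for which
\begin{itemize}
\item[(i)] $m(\tau)\subset\{0,-1\}$;
\item[(ii)] for each circuit, either $m\ge0$ on $P_j$ or $m\le-1$ on $P_j$.
\end{itemize}
Each contributes one dimension, in degree $|J|+\sum(|P_j|-1)$. The sum is
over the circuits with $m\le-1$ on $P_j$.

Let $m$ satisfy (i) and (ii), and let $-\epsilon_i$ be its value at the
$i$-th point, so that $\epsilon_i\in\{0,1\}$. We show by induction on $j$
that $m=-\sum_i\epsilon_iw_i$ on $L_j$. At a point this holds by the
definition of $\epsilon_i$.

Let $I_j$ be a circuit in the $i$-th block. We have $w_l(v_j)=0$ for
$l\ne i$, and $w_i(v_j)=\sum\lambda_a$. Since $v_j\in L_{j-1}$, the
induction hypothesis gives
$$\sum_{a\in I_j}\lambda_a\,\big(m(a)+\epsilon_i\big)=0.$$
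Put $n(a)=m(a)$ if $\epsilon_i=0$, and $n(a)=-1-m(a)$ if $\epsilon_i=1$.
Then $n$ also satisfies (i) and (ii) on $I_j$, and
$$\sum_{b\in P_j}\lambda_b\,n(b)=\sum_{a\in\tau_j}|\lambda_a|\,n(a).$$
The right side lies between $-\sum_{\tau_j}|\lambda_a|$ and $0$. If
$n\le-1$ on $P_j$, the left side is at most $-\sum_{P_j}\lambda_b$. This is
impossible, because $\sum_{I_j}\lambda_a>0$. So $n\ge0$ on $P_j$. Both
sides then vanish, and $n=0$ on $I_j$. Hence $m=-\epsilon_i$ on $I_j$,
which completes the induction.

Conversely, every $-w_S\in M$ satisfies (i) and (ii). A point in a block
of $S$ adds $1$ to its degree, and a circuit adds $|I_j|-1$. The total is
$\sum_{i\in S}d_i$.

Finally, $w_S$ is a Cayley function unless $S$ is empty or everything.
If $Q$ does not have width one, only these two subsets contribute.
\end{proof}

We now spread this object along a stratum. Let $\Gamma$ be a nonempty face
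of $Q$, let $N_\Gamma=N\cap\RR\Gamma$, and let $e$ be the rank of
$N_\Gamma$. Give $A\cap\Gamma$ height $0$, and give the other elements of
$A$ generic heights close to $-1$. The cells that contain $A\cap\Gamma$
then have the form $(A\cap\Gamma)\cup\beta$, with $\beta$ independent
modulo $N_\Gamma$.

The images of the sets $\beta$ form a stacky fan in $N/N_\Gamma$. They
triangulate the bounded faces of the convex hull of the nonzero elements
of the image of $\ZZ_{\ge0}A$. Let $B_\Gamma$ be the toric stack of this
fan. The stack of \cite{HK} uses the group $N/\ZZ(A\cap\Gamma)$ in place
of $N/N_\Gamma$. It is a gerbe over $B_\Gamma$, and $D^b(B_\Gamma)$ is the
factor of $D_\Gamma$ on which the generic stabilizer acts trivially.

\begin{theorem}\label{thm:functor}
Suppose that $\Gamma$ does not have lattice width one. For every phase
$X$ there is a spherical functor $F:D^b(B_\Gamma)\to D^b(X)$. Over the
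affine chart of $\Gamma$, where $X$ is $X_\Gamma\times(\CC^\times)^{d-e}$,
it is the exterior product with a spherical object of $D_o(X_\Gamma)$.
\end{theorem}

\begin{proof}
It suffices to treat one phase. Apply Lemma \ref{lem:tri} and Theorem
\ref{thm:ext} to $(A\cap\Gamma,N_\Gamma)$. We get heights $\psi_\Gamma$, a
phase $X_\Gamma$, and an interior simplex $\tau$ of $\Gamma$ whose stratum
has a spherical structure sheaf.

Add a very small multiple of $\psi_\Gamma$ to the heights that define
$B=B_\Gamma$, and refine generically. Each cell $(A\cap\Gamma)\cup\beta$
is subdivided as the join of $\beta$ with the triangulation of $\Gamma$.
These joins define an open substack $X^\circ\subset X$ and a toric map
$p:X^\circ\to B$. For maximal $\beta$, the pullback of $p$ to the \'etale
chart $\CC^\beta\to B$ is the projection
$X_\Gamma\times\CC^\beta\to\CC^\beta$.

Since $\tau$ is interior to $\Gamma$, every simplex that contains $\tau$
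belongs to one of these joins. So the closed substack $Z=V(\tau)$ of $X$
lies in $X^\circ$ and is proper over $B$. Define
$$F(G)=p^*G\otimes\Oa_Z.$$
The right adjoint of $F$ is $R=p_*\RHom(\Oa_Z,-)$. Because $\omega_X$ is
trivial, Grothendieck duality shows that the left adjoint is
$L=R\otimes\omega_B^{-1}[e]$.

We have $RF=-\otimes\mathcal A$, where $\mathcal A=p_*\RHom(\Oa_Z,\Oa_Z)$.
On each chart $\mathcal A$ is $\Oa\oplus\Oa[-e]$. Hence the cotwist
$C={\rm cone}({\rm id}\to RF)$ is $-\otimes\mathcal L[-e]$ for a line
bundle $\mathcal L$, and it is an equivalence. Duality gives
$\mathcal A^\vee\cong\mathcal A\otimes\omega_B^{-1}[e]$. Comparing the
lowest cohomology sheaves, we get $\mathcal L\cong\omega_B$. Thus
$R\cong CL$. A functor with invertible cotwist and $R\cong CL$ is
spherical \cite{AL,Me}.

The last assertion follows by restricting to the open torus of $B$.
\end{proof}

\section{$K$--theory and obstructions}

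Our first obstruction comes from the zeros of the equivariant Euler
form. The counting lemma is a version of the Frankl--Pach bound for null
designs \cite{FP}.

\begin{lemma}\label{lem:count}
Let $f$ be a nonzero Laurent polynomial that vanishes at every point
with fewer than $k$ coordinates different from $1$. Then $f$ has at least
$2^k$ terms.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$ there is at least one variable,
and we use induction on their number. Write $f=\sum f_pz^p$, where $z$ is
the last variable. Each nonzero $f_p$ satisfies the hypothesis for $k-1$.
If two of them are nonzero, we are done. If only one is nonzero, setting
$z=1$ shows that it satisfies the hypothesis for $k$.
\end{proof}

\begin{theorem}\label{thm:cayley}
Suppose that $h=w_0+\dots+w_r$ is a sum of integral Cayley functions, and
that $k=2(r+1)-d\ge2$. Then every $T$--exceptional object $E$ satisfies
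$\dim\Ext^*(E,E)\ge2^k$. In particular $D_o(X)$ has no spherical object.
\end{theorem}

\begin{proof}
Let $A_i=\{a\in A:w_i(a)=1\}$, and let $z_i$ be the character of $T$, or
the function on $X$, given by $w_i$. The $w_i$ are part of a basis of $M$,
since they are dual to a choice of one element from each $A_i$. For
$S\subset\{0,\dots,r\}$ with $|S|=k-1$, let $T_S$ be the subtorus on which
$z_i=1$ for all $i\notin S$. We claim that $\chi_T(E,E)$ vanishes on $T_S$.

A maximal simplex $\sigma$ gives a chart $[\CC^\sigma/G_\sigma]$ with
coordinates $x_a$, and an isogeny $(\CC^\times)^\sigma\to T$ with kernel
$G_\sigma$. Let $e_\sigma(x)$ be the character of the derived fiber of $E$
at the origin. The localization formula \cite{CIJS} is the identity of
rational functions
$$\chi_T(E,E)(t)=\sum_\sigma\frac1{|G_\sigma|}\sum_{x\mapsto t}
\frac{e_\sigma(x)\,e_\sigma(x^{-1})}{\prod_{a\in\sigma}(1-x_a)}.$$
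On this chart $z_i=\prod_{a\in\sigma\cap A_i}x_a$.

Call a vertex of $\sigma$ \emph{single} if it is the only vertex of
$\sigma$ in its part $A_i$. The simplex has $d$ vertices and meets all
$r+1$ parts, so at least $k$ vertices are single. If $a\in A_i$ is single,
then $x_a=z_i$ vanishes on the support of $E$. Hence $1-x_a$ divides
$e_\sigma$. The term of $\sigma$ therefore has the form
$$(\text{Laurent polynomial})\cdot
\frac{\prod_{a\ \text{single}}(1-x_a)}{\prod_{b\ \text{not single}}(1-x_b)}.$$

If $b$ is not single, no nonzero power of $x_b$ is a monomial in the
$z_i$. So $x_b$ is nonconstant on each component of the preimage of $T_S$.
On the other hand, some single vertex lies in a part $A_i$ with
$i\notin S$, and its factor vanishes on that preimage. So every term is
regular and zero at the generic point of $T_S$. This proves the claim.

The polynomial $\chi_T(E,E)$ has constant term $1$. Expand it in
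coordinates complementary to the $z_i$, and apply Lemma \ref{lem:count} to
a nonzero coefficient. This gives at least $2^k$ terms. The last
assertion follows from Lemma \ref{lem:lin}.
\end{proof}

The second obstruction factors the Serre duality class.

\begin{theorem}\label{thm:join}
If $A$ is an integral join, then $D_o(X)$ has no spherical object.
\end{theorem}

\begin{proof}
Let $N_i=N\cap\RR A_i$ have rank $d_i$ and torus $T_i$, and let $w_i\in M$
be the indicator function of $A_i$. Every triangulation of $A$ is a join.
So $X$ is the quotient of a product $X_1\times X_2$ by a finite group, and
$$[X/T]=\mathfrak X_1\times\mathfrak X_2,\qquad\mathfrak X_i=[X_i/T_i].$$
We work on this product. Let $\omega_i$ be the equivariant canonical
bundle of $X_i$. It is the structure sheaf twisted by the character $w_i$.
Put $\omega=\omega_1\boxtimes\omega_2$.

Suppose that $E$ is spherical. By Lemma \ref{lem:lin} it is an object on
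$[X/T]$ with $\chi(E,E)=1$. The group $K_0([X/T])$ is generated by line
bundles. So there is a line bundle $P=P_1\boxtimes P_2$ with
$\chi(P,E)\ne0$.

Let $E_2={\rm pr}_{2*}(P_1^{-1}\otimes E)$. Since $E$ has proper support,
Grothendieck duality along $X_1$ gives a unit, and ordinary adjunction
gives a counit. Their composition is a natural map
$$\alpha_1:\ E\longrightarrow(P_1\boxtimes E_2)\otimes\omega_1[d_1]
\longrightarrow E\otimes\omega_1[d_1].$$
Define $\alpha_2$ in the same way, using $P_2$. On $P_1\boxtimes E_2$, the
map $\alpha_2$ is the exterior product of ${\rm id}_{P_1}$ with the
corresponding map for $E_2$.

By naturality, $\alpha_2\alpha_1$ is therefore, up to sign, the two units
followed by the two counits. By transitivity of the adjunctions, this is
the composition
$$E\longrightarrow{\rm R}\Hom(P,E)\otimes P\otimes\omega[d]
\longrightarrow E\otimes\omega[d].$$
Here the second map is evaluation, and the first corresponds to the
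identity of ${\rm R}\Hom(P,E)$ under Serre duality. Writing both maps in
dual homogeneous bases shows that the Serre trace of the composition is
$\pm\chi(P,E)\ne0$.

Thus $\alpha_1\ne0$. Since $w_1\in M$, it is a class in
$\Ext_X^{d_1}(E,E)$ of weight $-w_1$. As $0<d_1<d$, the object $E$ is not
spherical.
\end{proof}

\begin{remark}
Suppose that a face $\Gamma$ satisfies the hypothesis of one of these two
theorems. Then no spherical functor is a family of spherical objects
along the open stratum of $\Gamma$. So the conclusion of Theorem
\ref{thm:functor} does not hold for all faces.
\end{remark}

\section{Applications}

\begin{example}\label{ex:klein}
Let $e\ge5$ be odd and let $n=(2^e+1)/3$. Let $\mu_n$ act on $\CC^e$ with
weights
$$a_i=(-2)^i,\qquad 0\le i<e.$$
For $e=5$ this is $\frac1{11}(1,3,4,5,9)$, up to order. The weights are
units modulo $n$ and their sum is $n$. So $[\CC^e/\mu_n]$ is the toric
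Calabi--Yau stack of a lattice simplex $\Gamma$.

\emph{The only lattice points of $\Gamma$ are its vertices.} For
$l\not\equiv0\pmod n$, let $y_i\in(0,1)$ be the fractional part of
$la_i/n$. Since $(-2)^e\equiv1\pmod n$, the number $2y_i+y_{i+1}$ is a
positive integer for all $i\in\ZZ/e$. Summing gives $3\sum y_i\ge e$, so
$\sum y_i>1$.

\emph{The simplex $\Gamma$ does not have width one.} An integral Cayley
function is the same as a proper nonempty set of weights whose sum is
divisible by $n$. The subset sums are distinct, by the uniqueness of
expansions in base $-2$, and they lie in $[-(n-1),\,2n-1]$. So the only
multiples of $n$ among them are $0$ and $n$. These come from the empty set
and the whole set.

By Theorem \ref{thm:ext}, the skyscraper sheaves $S_j$, $j\in\ZZ/n$, at
the origin are spherical. In $K_0=\ZZ[t]/(t^n-1)$ their classes are
$t^jf$, where $f=\prod_i(1-t^{a_i})$. The polynomial $f$ vanishes at $t=1$
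and at no other $n$-th root of unity. So the classes span a space $V$ of
dimension $n-1$, on which the Euler form is symplectic. The twists act on
$V$ by nontrivial transvections.

These transvections generate a Zariski dense subgroup of $Sp(V)$. To see
this, join $i$ and $j$ when $\chi(S_i,S_j)\ne0$. This graph is connected.
Otherwise $f$ would be supported on a proper subgroup of $\ZZ/n$, and it
would vanish at a root of unity other than $1$. The Lie algebra of the
Zariski closure contains the elements $[S_j]^2$ of
${\rm Sym}^2V=\mathfrak{sp}(V)$. Brackets along paths in the graph then
give all the products $[S_i][S_j]$.

On the mirror side, the Laurent polynomials with Newton polytope $\Gamma$
form a single orbit of the dual torus, with finite stabilizer. So the
monodromy of this family is finite.
\end{example}

The vertices of $\Gamma$ do not generate the lattice, as \cite{GKZ} and
\cite{HK} require. We remove this objection by making $\Gamma$ a face.

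For a phase $X$, let $\mathcal G\subset{\rm Aut}\,D^b(X)$ be the group of
all compositions, from $X$ back to $X$, of the following functors and
their inverses:
\begin{itemize}
\item shifts and tensor products with line bundles, on any phase;
\item wall crossing equivalences, for any choice of window;
\item twists along the wall monodromy functors $D^b(Z_F)\to D^b(X')$ of
\cite{HK}, or along their spherical restrictions to semiorthogonal
components.
\end{itemize}

\begin{theorem}\label{thm:exotic}
For every $d\ge6$ there is a polytope $Q$, with $A=Q\cap N$ generating
$N=\ZZ^d$, such that the image of $\mathcal G$ in $GL(K_0(X))$ has
infinite index in the image of ${\rm Aut}\,D^b(X)$.
\end{theorem}

\begin{proof}
Take $\Gamma\subset(N_\Gamma)_\RR$ from Example \ref{ex:klein}, with
$e<d$. Choose a finite set $A'\subset N_\Gamma\cap\{h=1\}$ whose
differences generate $\ker h$. The convex hull of $\Gamma\times\{0\}$ and
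$A'\times\{1\}$ has $\Gamma$ as a facet, and its lattice points generate
$N_\Gamma\oplus\ZZ$. Take lattice pyramids until the rank is $d$.

Since $A\cap\Gamma$ is linearly independent, the preimage of the affine
chart of $\Gamma$ is the same open substack
$$U=[\CC^e/\mu_n]\times(\CC^\times)^{d-e}$$
in every phase. If one side of a circuit lies in a face, the whole
circuit does. So the exceptional locus of every wall is disjoint from
$U$. The wall crossing equivalences and the twists in the definition of
$\mathcal G$ therefore restrict to the identity on $U$. It follows that
$\mathcal G$ acts on the quotient $K_0(U)=\ZZ[t]/(t^n-1)$ of $K_0(X)$
through the finite group $\{\pm t^j\}$.

The twist of the functor of Theorem \ref{thm:functor} acts on $K_0(U)$ as
the transvection along $[S_0]$, which has infinite order. So no nonzero
power of it lies in the image of $\mathcal G$.
\end{proof}

\begin{theorem}\label{thm:class}
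Let $d\ge2$.

$1)$ If $Q$ is a simplex, then $D_o(X)$ has a spherical object if and only
if $Q$ does not have lattice width one.

$2)$ If $Q$ is smooth and $A=Q\cap N$, then
$$\min\{\dim\Ext^*(E,E): E\ \text{is $T$--exceptional}\}
=2^{\,{\rm codim}\,\nabla_A}.$$
There is a spherical object if and only if $\Delta_A\ne1$.

$3)$ If $\dim Q\le3$, then $D_o(X)$ has no spherical object exactly when
$A$ is an integral join, or $d=4$ and $h$ is a sum of three integral
Cayley functions.
\end{theorem}

\begin{proof}
$1)$ An integral Cayley function on a simplex divides $A$ between two
complementary faces, so $A$ is an integral join. Apply Theorems
\ref{thm:ext} and \ref{thm:join}.

$2)$ Serre duality gives $\dim\Ext^*(E,E)\ge2$ for all $E\neq0$. If
$\Delta_A\ne1$, equality is attained, by Proposition \ref{prop:known}(a)
and Lemma \ref{lem:lin}.

Now let $A$ be defective, with Cayley summands $Q_0,\dots,Q_r$ of
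dimension $q=d-r-1$ as in Proposition \ref{prop:known}(b). Theorem
\ref{thm:cayley} gives the lower bound and excludes spherical objects.

For the upper bound, choose vertices $b_i$ of the $Q_i$ with the same
normal cone. Let $f_1,\dots,f_q$ be their common primitive edge
directions. Consider the tower that consists of the point $b_0$, the
circuits
$$\{\,b_0+f_l,\ b_l,\ b_l+f_l\,\},\qquad 1\le l\le q,$$
and the points $b_{q+1},\dots,b_r$. The circuit relations are
$(b_0+f_l)+b_l-(b_l+f_l)=b_0$. The tower has
$r-q+1={\rm codim}\,\nabla_A$ points. All its functions $w_S$ are
integral, because $A$ generates $N$. Theorem \ref{thm:ext} gives an object
that attains the bound.

$3)$ The two listed cases have no spherical object, by Theorems
\ref{thm:join} and \ref{thm:cayley}. Suppose that $A$ is in neither case.
By $1)$ and Proposition \ref{prop:known}(a), we may assume that $A$ is
defective and $Q$ is not a simplex.

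In Proposition \ref{prop:known}(c) we have $r+c_0\le3$. So either $A$ is a
join, or $(r,c_0)=(2,1)$. This leaves two configurations.

In the first, $A$ is a pyramid over a polygon with at least four
vertices. The indicator function $w$ of the apex is not integral, by
assumption. In the second, $A$ lies on three parallel lines, with at
least two points on each. By assumption, the indicator function $w$ of
one of the lines is not integral.

In both configurations the facet $\{w=0\}$ has at least four vertices.
Form a tower from one of them as a point, three others as a circuit, and
a last point with $w=1$. Its Cayley functions are $h-w$ and $w$. Neither
is integral, so Theorem \ref{thm:ext} gives a spherical object.
\end{proof}

\begin{example}
Let $Q$ be the product of two unimodular simplices of dimensions
$a,b\ge1$. Then $Y$ is the hypersurface $x_0\cdots x_a=y_0\cdots y_b$, and
$\nabla_A$ is the locus of $(a+1)\times(b+1)$ matrices of nonmaximal rank.
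The minimum in part $2)$ is $2^{|a-b|+1}$. So the category $D_o(X)$ of a
projective toric crepant resolution has a spherical object exactly when
$a=b$, that is, when there is a determinant.
\end{example}

\section{Final comments and some questions}\label{sec:final}

Theorem \ref{thm:ext} gives a spherical object whenever some tower has no
integral Cayley function $w_S$. We do not know whether this condition is
necessary. A test case is the mirror of a system
$$f_0(t,y_0)=f_1(t,y_1)=f_2(t,y_2)=0,$$
where the three Newton polygons are large. The configuration is
defective, but it is not a join, and Theorem \ref{thm:cayley} does not
apply to it.

The examples of Theorem \ref{thm:exotic} are necessarily stacky. If $Q$
has a unimodular triangulation, the lattice points of each face generate
its lattice. Every defective face then has width one, and our
construction gives no functor that the discriminant misses. We have not
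decided whether the two actions on $K$--theory agree in that case.

Finally, Horja and Katzarkov ask for a schober over the whole
stratification of the GKZ parameter space. Our results suggest two
features that it should have, although we prove neither. Along a
component $\nabla_{A\cap\Gamma}$ of codimension $c$, a product of $c$
spheres should take the place of the vanishing sphere. To see the twists
of Example \ref{ex:klein}, the parameter space would have to be enlarged,
presumably by lattice points of height at least two.

\end{document}
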